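\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}

\newcommand{\Integer}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sat}{\mathcal{S}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\Nbd}{\operatorname{Nbd}}

\title{Disk complexes, meridian graphs and Goeritz groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in terms of their summands, which Heegaard splittings of reducible $3$-manifolds have finitely generated Goeritz groups.
In particular, the sum of an irreducible splitting with one or more copies of the genus-$1$ splitting of $S^2\times S^1$ has finitely generated Goeritz group if and only if the first splitting has Hempel distance at least $2$ and finitely generated Goeritz group.
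The same equivalence holds for finite presentability and for type $F_n$.
The proof combines the acyclicity of the complex of weak reducing pairs with a separation property of the graph of meridians missing a fixed curve.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(V,W;\Sigma)$, or simply $\Sigma$, be a Heegaard splitting of a closed oriented $3$-manifold $M$.
A {\it meridian} of $V$ is an essential simple closed curve in $\Sigma$ that bounds a disk in $V$, and a {\it reducing curve} is a meridian of both $V$ and $W$.
The {\it disk complex} of the splitting records which meridians of the two handlebodies are disjoint.
McCullough \cite{McC91} proved that the part belonging to one handlebody is contractible, and Bachman \cite{Bac10} related the topology of the whole complex to the incompressible surfaces in $M$.

In Section \ref{sec:disk} we apply Bachman's method to an essential sphere.
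It shows that, when $M$ is reducible, the pairs of disjoint meridians on opposite sides of $\Sigma$ form an acyclic complex (Corollary \ref{cor:acyclic}).
In Section \ref{sec:meridian} we fix a meridian $b$ of $W$ and study the graph of meridians of $V$ that miss $b$.
Under a mild condition we exhaust this graph by subgraphs that are invariant under the symmetries of the splitting fixing $b$, but have no invariant component (Proposition \ref{prop:local}).

The {\it Goeritz group} $\G(\Sigma)$ consists of the orientation-preserving mapping classes of $\Sigma$ that extend over both handlebodies.
The {\it Hempel distance} $d(\Sigma)$ is the distance in the curve complex between the meridians of $V$ and those of $W$ \cite{Hem01}.
Johnson \cite{Joh10} showed that $\G(\Sigma)$ is finite if $d(\Sigma)\geq4$, and Iguchi \cite{Igu20} showed that it is finitely generated if $d(\Sigma)\geq2$ and $M$ is hyperbolic.
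For reducible splittings of genus $2$ it is finitely presented; see Cho--Koda \cite{CK19} and the references there.
Write $T$ for the genus-$1$ splitting of $S^2\times S^1$, and $kT$ for the connected sum of $k$ copies of $T$.
Cho, Koda and Seo \cite{CKS} proved that $\G(\Sigma_1\#T)$ is finitely generated if $d(\Sigma_1)\geq4$, and more generally if $d(\Sigma_1)\geq2$ and $\G(\Sigma_1)$ is finitely generated.
Chen and Zou \cite{CZ24} proved finite generation for the genus-$3$ splittings of a sum of two lens spaces, and asked whether finite generation always passes from two splittings to their sum.

In Section \ref{sec:goeritz} we treat all splittings of reducible manifolds.
The main result (Theorem \ref{thm:main}) is that, if $M$ is reducible and $\Sigma$ has genus at least $3$, then $\G(\Sigma)$ is finitely generated {\it if and only if} one of the following holds:
\begin{enumerate}
\item $\Sigma=\Sigma_1\#kT$, where $k\geq1$, $d(\Sigma_1)\geq2$ and $\G(\Sigma_1)$ is finitely generated;
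\item $\Sigma$ is the sum of such a $\Sigma_1$ with a genus-$1$ splitting of a lens space;
\item $\Sigma$ is a sum of three genus-$1$ splittings.
\end{enumerate}
Thus the distance bound $2$ is optimal in the theorem of \cite{CKS}, and the conclusion fails for {\it every} $\Sigma_1$ of distance $1$.
For a splitting $\Sigma_1$ of a hyperbolic manifold, $\G(\Sigma_1\#kT)$ is finitely generated exactly when $d(\Sigma_1)\geq2$.
The question of Chen and Zou has a negative answer even when both summands have finite Goeritz groups.
We also show that, when $d(\Sigma_1)\geq2$, the groups $\G(\Sigma_1)$ and $\G(\Sigma_1\#kT)$ are of type $F_n$ for the same $n$.
In particular the groups considered in \cite{CKS} for distance at least $4$ are finitely presented, and even of type $F_\infty$ (Corollaries \ref{cor:Fn} and \ref{cor:hyp}).
We do not decide whether the groups in (2) and (3) are finitely presented, nor whether every splitting of distance $2$ has finitely generated Goeritz group.

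\vspace{1em}
Curves are essential, simple and closed unless otherwise stated.
They are usually taken up to isotopy, so a curve is disjoint from itself, and $\tau_c$ denotes the Dehn twist about $c$.
As in \cite{CKS}, we set $d(T)=0$, and we give the other splittings of genus at most $1$ distance $\infty$.
Neither $S^3$ nor $S^2\times S^1$ counts as a lens space, and $S^2\times S^1$ counts as reducible.
Type $F_1$ means finitely generated and type $F_2$ means finitely presented.

\section{Disk complexes}
\label{sec:disk}

We use two standard consequences of disk surgery.
First, the complex spanned by disjoint meridians of a handlebody or compression body is contractible when it is non-empty \cite[Theorem 5.3]{McC91}.
Second, any two meridians of $V$ that miss a given curve are joined by a sequence of such meridians, consecutive ones being disjoint.
The latter remains true if only non-separating meridians are allowed.

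Let $(V,W;\Sigma)$ have genus at least $2$.
The {\it disk complex} $\Gamma$ has a vertex for each meridian of $V$ and a vertex for each meridian of $W$, so that a reducing curve gives two vertices.
A set of vertices spans a simplex if the curves are pairwise disjoint.
The next proof adapts the families of isotopies used in \cite{Bac10}.

\begin{proposition}
If $M$ is reducible, then $\Gamma$ is contractible.
\end{proposition}

\begin{proof}
Fix $S^2\times[0,1]\subset M$ whose levels $P_s$ do not bound balls.
Let $h$ be a diffeomorphism of $M$ with $h(\Sigma)$ transverse to $P_s$.
Say that $(h,s)$ {\it sees} a vertex if its curve is a component of $\Sigma\cap h^{-1}(P_s)$.
Some component is essential in $\Sigma$, since otherwise the sphere could be isotoped into a handlebody.
One that is innermost on the sphere among the essential components is a meridian.
Thus $(h,s)$ sees a vertex, and $(h',s)$ sees the same vertex for all $h'$ near $h$.

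For fixed $h$, the vertices seen at the various levels span a simplex $\sigma(h)$.
By Sard's theorem and a partition of unity, every compact family $\{h_z\}$ has a {\it selection}, that is, a continuous map $z\mapsto\theta(z)\in\sigma(h_z)$.
Any two selections are linearly homotopic.

Let $K\subset\Gamma$ be a finite subcomplex with vertices $v_1,\dots,v_n$.
Represent them by curves $c_i$, disjoint for adjacent vertices.
Choose isotopies $h_i^t$ of $M$, $t\in[0,1]$, that start at the identity and shrink $c_i$.
We take $h_i^t$ to be supported so near a meridian disk bounded by $c_i$ that it fixes $c_j$ whenever $v_j$ is adjacent to $v_i$.
Choosing the isotopies in order, we can arrange that each curve
$h_1^{t_1}\cdots h_{i-1}^{t_{i-1}}h_i^1(c_i)$
meets $P_s$ only for $s$ in an interval of length less than $1/n$.
For $y\in K$ with barycentric coordinates $y_i$, and $u\in[0,1]$, put
\[
t_i=\min\{1,2ny_i\},\qquad h_{y,u}=h_1^{ut_1}\cdots h_n^{ut_n},\qquad I(y)=\{i\mid t_i=1\}.
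\]

Some level transverse to $h_{y,1}(\Sigma)$ misses $h_{y,1}(c_i)$ for all $i\in I(y)$.
A vertex seen at that level spans a simplex with these $v_i$.
Since $I(y')\subset I(y)$ for $y'$ near $y$, a partition of unity gives a selection $\theta$ for $\{h_{y,1}\}$ such that $\theta(y)$ and the $v_i$, $i\in I(y)$, always lie in one simplex.
Let $\mu(y)\in K$ have coordinates proportional to $\max\{0,2ny_i-1\}$.
The inclusion of $K$ is linearly homotopic to $\mu$, and $\mu$ to $\theta$.
A selection for the whole family $\{h_{y,u}\}$ shows that $\theta$ is homotopic to a map into the simplex $\sigma(\mathrm{id})$.
Hence $K$ is null-homotopic in $\Gamma$.
\end{proof}

Let $\X$ be the {\it complex of weak reducing pairs}.
Its cells are the products $A\times B$, where $A$ and $B$ are non-empty simplices of meridians of $V$ and $W$ respectively, and $A\cup B$ is a simplex of $\Gamma$.
The group $\G(\Sigma)$ acts on $\X$.
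The complex $\Gamma$ is the double mapping cylinder of the projections of $\X$ to the complexes of meridians of $V$ and of $W$.
These are contractible, so the Mayer--Vietoris sequence gives the following.

\begin{corollary}
\label{cor:acyclic}
If $M$ is reducible, then $\X$ is acyclic.
In particular, $\X$ is connected and $H_1(\X;\Integer)=0$.
\end{corollary}

\section{Meridian graphs}
\label{sec:meridian}

Let $b$ be a non-separating curve in a closed surface of genus at least $2$.
A {\it satellite} of $b$ is the boundary of a one-holed torus containing $b$.
Let $\Sat_b$ consist of $b$ and its satellites.
The satellites of a meridian are meridians.
If $b$ lies in the boundary of a handlebody $V$, we call $b$ {\it toral} in $V$ when one of its satellites is a meridian of $V$.

\begin{lemma}
\label{lem:toral}
The following are equivalent.
\begin{enumerate}
\item The curve $b$ is toral in $V$.
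\item The group $\pi_1(V)/\langle\!\langle b\rangle\!\rangle$ is a free product of cyclic groups.
\item After cutting $V$ along some disjoint disks missing $b$, the component containing $b$ has genus at most $1$.
\end{enumerate}
In particular, attaching $1$-handles to $V$ away from $b$ does not affect whether $b$ is toral.
\end{lemma}

\begin{proof}
Clearly (1) implies (2).
Assume (2), cut $V$ along a maximal system of non-parallel meridian disks missing $b$, and let $V_0$ be the component containing $b$.
Suppose that $V_0$ has genus at least $2$.
Since $b$ meets every meridian of $V_0$, the handle addition lemma \cite{Jac84} says that attaching a $2$-handle to $V_0$ along $b$ gives a manifold with incompressible boundary.
The group in (2) then contains the fundamental group of a closed surface of positive genus, contrary to Kurosh's theorem.

Assume (3).
If $b$ is inessential in the boundary of its component, it is a meridian of $V$, and so is toral.
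Otherwise the component is a solid torus.
Its boundary contains a disk that misses $b$ and contains all the scars of the cutting disks.
The boundary of this disk is the required satellite.
\end{proof}

Let $H$ be a handlebody whose boundary $S$ has genus at least $2$.
Let $\Lambda_0$ be the closure of the set of meridians of $H$ in the space $\PML(S)$ of projective measured laminations, and put
\[
\Lambda_{j+1}=\{\mu\mid i(\mu,\nu)=0\text{ for some }\nu\in\Lambda_j\}.
\]
These sets are compact, increasing, and invariant under the homeomorphisms of $H$.
Every curve lies in one of them, because the curve complex is connected.
The following lemma is in the spirit of the construction of splittings of large distance in \cite{Hem01}.

\begin{lemma}
\label{lem:generic}
Let $\mathcal M$ be a set of curves in $S$ that is invariant under the Dehn twists about its members and contains the satellites of its non-separating members.
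Suppose that $\mathcal M$ contains distinct non-separating curves $a$ and $a'$, where $a$ is not a meridian of $H$.
Then for every $j$ some non-separating member of $\mathcal M$ lies outside $\Lambda_j$.
\end{lemma}

\begin{proof}
We first extend $a$, one curve at a time, to a pants decomposition $\gamma$ containing no meridian.
A complementary component of positive genus contains two curves meeting once, and they are not both meridians.
In a planar component with at least four boundary circles, let $x,y,z$ be standard generators for three of the circles.
The classes $xy$, $yz$ and $xz$ are represented by non-peripheral curves.
If all three were trivial in the free group $\pi_1(H)$, then so would be $x^2$ and hence $x$, which is false.
So we can always add a curve that is not a meridian.

Next we show that $\gamma$, with any positive weights, is not in $\Lambda_0$.
Choose a system $\mathbf m$ of meridians that cuts $H$ into a ball and minimizes $|\mathbf m\cap\gamma|$.
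It meets every component of $\gamma$.
Suppose that a meridian $m$ is close enough to $\gamma$ in $\PML(S)$.
Then each arc of $\gamma\setminus\mathbf m$ is parallel to an arc of $m\setminus\mathbf m$.
An outermost subdisk of the disk bounded by $m$ gives an arc of $m\setminus\mathbf m$, which can therefore be isotoped off $\gamma$, keeping its ends on $\mathbf m$.
Surgery along it splits a component $m_0$ of $\mathbf m$ into meridians $m_1,m_2$ with
$|m_1\cap\gamma|+|m_2\cap\gamma|\leq|m_0\cap\gamma|$.
Both terms are positive, since every meridian meets $\gamma$.
One of $m_1,m_2$ can replace $m_0$ in $\mathbf m$, contrary to minimality.

Let $\mathcal T$ be the group generated by the twists about the members of $\mathcal M$.
A curve with finite $\mathcal T$-orbit would miss all satellites of $a$ and of $a'$, and so would equal both $a$ and $a'$.
Thus $\mathcal T$ is infinite and irreducible, and by Ivanov's theorem \cite{Iva92} it contains a pseudo-Anosov element.
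Let $\lambda$ be its attracting lamination.
For a satellite $s$ of $a$, the laminations $\tau_a^k\tau_s^l(\lambda)$ accumulate on all positive combinations of $a$ and $s$.
Take $s$ crossing every curve of $\gamma\setminus a$, and twist it repeatedly about these curves.
The resulting satellites converge to $\gamma\setminus a$ with positive weights.
So the closure of $\mathcal T\lambda$ contains $\gamma$ with positive weights, and some $\lambda'\in\mathcal T\lambda$ lies outside $\Lambda_0$.

Since $\lambda'$ is the attracting lamination of a pseudo-Anosov element $\phi\in\mathcal T$, the equation $i(\lambda',\nu)=0$ implies $\nu=\lambda'$.
Hence $\lambda'\notin\Lambda_j$, and $\phi^n(a)\notin\Lambda_j$ for large $n$.
\end{proof}

Now let $(V,W;\Sigma)$ have genus at least $3$, and let $b$ be a non-separating meridian of $W$.
Looking at the one-holed torus bounded by a satellite, we see the following.
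\begin{itemize}
\item[(S)] Let $e\in\Sat_b$.
Every meridian of $W$ disjoint from $e$ is disjoint from $b$.
So is every meridian of $V$ disjoint from $e$, unless $e$ is a reducing curve.
Moreover, $b$ is the only non-separating meridian of $W$ with $e\in\Sat_b$.
\end{itemize}
Let $H$ be $W$ cut along a disk bounded by $b$, and let $S=\partial H$.
We regard the two scars as points $p,p'\in S$.
A curve $x\subset\Sigma$ disjoint from $b$ lies in $S\setminus\{p,p'\}$, and we write $\bar x$ for its isotopy class in $S$.
It is essential exactly when $x\notin\Sat_b$.
In that case $x$ is a meridian of $W$ if and only if $\bar x$ is a meridian of $H$.

The {\it meridian graph} $\A$ has as vertices the meridians of $V$ disjoint from $b$, with edges joining disjoint ones.
It is connected.
For the rest of the section we assume:
\begin{itemize}
\item[($*$)] The curve $b$ is not toral in $V$.
There are $a,a'\in\A$ such that $\bar a$ and $\bar a'$ are distinct and non-separating in $S$, and $a$ is not a meridian of $W$.
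\end{itemize}
Then $\bar x$ is essential for all $x\in\A$, and the set of these curves satisfies the hypotheses of Lemma \ref{lem:generic}.
Let $\A_r$ be the subgraph spanned by the $x\in\A$ with $\bar x\in\Lambda_r$.
These subgraphs exhaust $\A$ and are invariant under the stabilizer $\G_b$ of $b$ in $\G(\Sigma)$.

Let $c\in\A$, let $\gamma$ be a simple arc joining $b$ to $c$ with interior disjoint from both, and let $e$ be the third boundary curve of $\Nbd(b\cup\gamma\cup c;\Sigma)$.
The mapping class $\eta=\tau_e\tau_b^{-1}\tau_c^{-1}$ is an {\it eyeglass twist} in the sense of Freedman and Scharlemann \cite{FS18}.
It extends over $V$, where $c$ bounds a disk and $b\cup e$ bounds an annulus, and similarly over $W$.
Thus $\eta\in\G_b$.
On $(S,p)$ it pushes $p$ along $\gamma$, once around $c$, and back.

The next proof describes curves in $S\setminus p$ by regions of the hyperbolic plane, as in \cite{KLS09}.
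The idea of detecting a push by its winding around a distant lift appears in \cite{Sch24}.

\begin{proposition}
\label{prop:local}
Assume $(*)$.
For every $r$ and every $a_0\in\A_r$, there is an $\eta\in\G_b$ such that $a_0$ and $\eta(a_0)$ lie in different components of $\A_r$.
\end{proposition}

\begin{proof}
Take a maximal system $\sigma$ of disjoint vertices of $\A$.
Form a compression body $C$ with $\partial_+C=S\times\{1\}$ by attaching $2$-handles to $S\times[0,1]$ along $\sigma\times\{0\}$ and capping off spheres.
The components of $S\setminus\sigma$ containing $p$ and $p'$ are not planar, for otherwise a member of $\Sat_b$ would be a meridian of $V$.
So the arc $\beta=\{p\}\times[0,1]$ joins $p$ to a point $o\in\partial_-C$.
By the maximality of $\sigma$, the exterior of $\{p,p'\}\times[0,1]$ in $C$ is the characteristic compression body of $\Sigma\setminus\Nbd(b)$ in $V$, into which every compressing disk of that surface can be isotoped (see \cite{Bon83}).
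Hence every vertex of $\A$ bounds a disk in $C\setminus\beta$.

By Lemma \ref{lem:generic}, choose $c\in\A$ such that $\bar c$ is non-separating and $\bar c\notin\Lambda_{r+2}$.
Give $S$ a hyperbolic metric in which $c$ is a geodesic.
From now on $\bar a$ denotes the geodesic representative.

\begin{claim}
There is an $L$ such that, for every $a\in\A_r$, the curve $c$ cuts $\bar a$ into arcs of length at most $L$.
\end{claim}

\noindent{\it Proof of Claim $1$.}
Each $\bar a$ crosses $c$, since $\bar c\notin\Lambda_{r+1}$.
If there were no bound, a sequence of these geodesics would converge in the Hausdorff topology to a lamination with a leaf not crossing $c$.
We may assume that it also converges to some $\nu\in\Lambda_r$, whose support lies in that lamination.
The closure of the leaf contains the support of a measured lamination $\mu$, and $i(\nu,\mu)=i(\mu,c)=0$.
This contradicts $\bar c\notin\Lambda_{r+2}$.

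\medskip

Fix a lift $\tilde p$ of $p$ to the universal cover $\mathbb H^2$ of $S$.
For $a\in\A$, the lifts of $a$ correspond to those of $\bar a$, and so do their complementary regions.
Let $\Omega(a)$ be the closure of the complementary region of the lifts of $\bar a$ that corresponds to the region containing $\tilde p$.
If $a$ and $a'$ are adjacent in $\A$, then
\begin{equation}
\label{eq:meet}
\Omega(a)\cap\Omega(a')\neq\emptyset.
\end{equation}
Indeed, if $\bar a\neq\bar a'$ the two curves can be straightened simultaneously, and if $\bar a=\bar a'$ the two regions coincide or share a boundary line.

Let $Z$ be $S$ cut along $c$, with boundary circles $c^+$ and $c^-$.
The region $Y=\Omega(c)$ is its universal cover.
Let $D\subset C\setminus\beta$ be a disk bounded by $c$, let $N$ be $C$ cut along $D$, and let $\widetilde N$ be the universal cover of $N$.
Lift the inclusion $Z\subset N$ to $\iota\colon Y\to\widetilde N$, and let $\tilde o$ be the other end of the lift of $\beta$ starting at $\iota(\tilde p)$.
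Since $\pi_1(Z)\to\pi_1(N)$ is onto, $\iota(Y)$ is the whole preimage of $Z$.
Choose a simple geodesic arc $\delta\subset Z$ from $c^+$ to $c^-$.
The graph $E=c^+\cup\delta\cup c^-$ lifts homeomorphically to $\widetilde N$.
Fix a lift $\hat E=\hat c^+\cup\hat\delta\cup\hat c^-$.

\begin{claim}
For infinitely many $w\in\pi_1(N)$, the set $\iota^{-1}(w\hat E)$ is disjoint from $\Omega(a)$ for every $a\in\A_r$.
\end{claim}

\noindent{\it Proof of Claim $2$.}
Let $a\in\A_r$, and suppose that the convex set $\Omega(a)\cap Y$ is non-empty.
As $\bar a\neq c$, it has an interior point $y$.
Join $\tilde p$ to $y$ in the interior of $Y$, and drag $p$ along the projected path by an isotopy of $C$ fixing $D$ and $\partial_-C$.
This carries $\beta$ to an arc $\beta'\subset N$ with a lift from $\iota(y)$ to $\tilde o$.
Because $y$ is interior to $\Omega(a)$, it carries $a$ to a curve isotopic to the geodesic $\bar a$ in $S\setminus\beta'$.
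So $\bar a$ bounds a disk in $C\setminus\beta'$.
Remove its circles of intersection with $D$ by cutting and pasting, and take an outermost subdisk $\Delta$.
Then $\Delta$ is a properly embedded disk in $N$ missing $\beta'$.
The arc $\omega=\Delta\cap Z$ is an arc of $\bar a\setminus c$ with both ends on the same boundary circle, say $c^+$.

The curve $\partial\Delta$ is essential in $\partial N$.
Otherwise, since geodesics form no bigons, $\omega$ would cut off from $Z$ an annulus containing $c^-$.
Every arc of $\bar a\setminus c$ starting on $c^-$ would then end on $c^+$.
Counting $\omega$ as well, there would be more endpoints on $c^+$ than on $c^-$, which is absurd.

Thus $\Delta$ defines a non-trivial free splitting of $\pi_1(N)$.
Let $\ell_\Delta(w)$ be the number of lifts of $\Delta$ separating $\tilde o$ from $w\tilde o$.
This function of $w$ is symmetric, subadditive and unbounded.
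By Claim 1, as $a$ and $y$ vary there are only finitely many possibilities for $\omega$ up to isotopy preserving $E$.
The same holds for $\Delta$, since $N$ is irreducible.
Hence only finitely many functions $\ell_1,\dots,\ell_m$ occur as $\ell_\Delta$.
Also, there is a $K$, independent of $a$ and $y$, such that $\tilde o$ is joined to each point of $\hat E$ by a path meeting the lifts of $\Delta$ at most $K$ times.

The lift of $\beta'$ and the image under $\iota$ of the interior of $\Omega(a)\cap Y$ miss all lifts of $\Delta$.
So $\iota(\Omega(a)\cap Y)$ lies in the closure of their complementary component containing $\tilde o$.
If it meets $w\hat E$, then $\ell_\Delta(w)\leq K$.

It remains to see that $\min_i\ell_i$ is unbounded.
Given $k$, choose $v$ with $\ell_m(v)>2k$.
By induction on $m$, choose $w$ with $\ell_i(w)>k+\ell_i(v)$ for all $i<m$.
Then all the $\ell_i$ exceed $k$ at $w$, or all exceed $k$ at $wv$.
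This proves the claim.

\medskip

Choose a path $\theta$ from $\Omega(a_0)$ to $Y$ that meets $Y$ only at its endpoint $y_0$; it may be constant.
Choose $w$ as in Claim 2 with $\iota(y_0)\notin w\hat E$.
There is a simple arc $\gamma\subset Z\setminus p'$ from $p$ to $c^+$ whose lift starting at $\iota(\tilde p)$ ends on $w\hat c^+$.
To find it, take any simple arc from $p$ to $c^+$ and push $p$ along a suitable loop in $Z$.
Put $u=\gamma c^+\gamma^{-1}\in\pi_1(Z,p)$.
For $\eta$ equal to the eyeglass twist defined by $c$ and $\gamma$, or to its inverse, we have $\Omega(\eta(a_0))=u\,\Omega(a_0)$.
Also $uY=Y$ and $\iota\circ u=\iota$, because $u$ is trivial in $\pi_1(N)$.

A path in $Y$ from $y_0$ to $uy_0$ projects to a loop freely homotopic in $\iota(Y)$ to $w\hat c^+$.
This loop crosses $w\hat\delta$ an odd number of times.
So some component of $\iota^{-1}(w\hat\delta)$ separates $y_0$ from $uy_0$ in $Y$.
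Together with the two boundary lines of $Y$ on which it ends, it forms a subset of $\iota^{-1}(w\hat E)$ that separates $y_0$ from $uy_0$ in $\mathbb H^2$.

Suppose that $a_0,a_1,\dots,a_n=\eta(a_0)$ were a path in $\A_r$.
By \eqref{eq:meet}, the set $\theta\cup\Omega(a_0)\cup\dots\cup\Omega(a_n)\cup u\theta$ would be connected.
It contains $y_0$ and $uy_0$ and misses $\iota^{-1}(w\hat E)$, a contradiction.
\end{proof}

\section{Goeritz groups}
\label{sec:goeritz}

We write $\G=\G(\Sigma)$, and $\G_x$ for the stabilizer of a curve $x$.
We begin by combining the two preceding sections.

\begin{proposition}
\label{prop:criterion}
If $M$ is reducible and some non-separating meridian $b$ of $W$ satisfies $(*)$, then $\G$ is not finitely generated.
\end{proposition}

\begin{proof}
Suppose otherwise, and fix $a_0\in\A$.
Join the vertex $(a_0,b)$ of $\X$ to its images under finitely many generators by edge paths.
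The translates of these paths form a connected $\G$-invariant graph $\X_0$ with finitely many orbits of vertices.

If $(a,e)$ is a vertex of $\X$ with $e\in\Sat_b$, then $a\in\A$ by (S), since $b$ is not toral.
Also by (S), an element of $\G$ taking one such vertex to another fixes $b$.
So the vertices of this kind in $\X_0$ form finitely many $\G_b$-orbits.
Choose $r\geq1$ so that $a\in\A_r$ for all of them.

Let $\psi\colon\A\to\{0,1\}$ be the indicator function of the component of $\A_r$ containing $a_0$.
Define a $1$-cochain $\zeta$ on $\X$ by giving the edge from $(a,e)$ to $(a',e)$ the value $\psi(a')-\psi(a)$ when $e\in\Sat_b$, and giving all other edges the value $0$.
It vanishes on $\X_0$.

The cocycle condition for $\zeta$ is immediate except on a square $\{a,a'\}\times\{e,e'\}$ with $e\in\Sat_b$ and $e'\notin\Sat_b$.
There $e'$ is disjoint from $b$ by (S), so $\bar e'$ is a meridian of $H$ disjoint from $\bar a$ and $\bar a'$.
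Thus $a$ and $a'$ are adjacent in $\A_1$, and $\psi(a)=\psi(a')$.
Hence $\zeta$ is a cocycle.

Take $\eta$ from Proposition \ref{prop:local}.
Go from $(a_0,b)$ to $(\eta(a_0),b)$ in $\X_0$, and return in $\A\times\{b\}$.
On this loop $\zeta$ has the value $\psi(a_0)-\psi(\eta(a_0))=1$.
This contradicts Corollary \ref{cor:acyclic}.
\end{proof}

\begin{theorem}
\label{thm:negative}
Let $\Sigma=\Sigma'\#\Sigma''$ be a splitting of a reducible $3$-manifold.
Then $\G(\Sigma)$ is not finitely generated in either of the following cases.
\begin{enumerate}
\item[(a)] Both summands have genus at least $2$, and neither is a sum of copies of $T$.
\item[(b)] $d(\Sigma')=1$, and $\Sigma''$ has positive genus.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $V',W'$ and $V'',W''$ be the handlebodies of the summands.
We verify $(*)$.

(a) Since $\Sigma'$ is not a sum of copies of $T$, some non-separating meridian of $W'$ is not a meridian of $V'$.
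Apply Lemma \ref{lem:generic} with $j=1$ to the handlebody $V'$ and the set of meridians of $W'$.
We get a non-separating meridian $b$ of $W'$ that meets every meridian of $V'$.
It is not toral in $V'$, nor in $V$ by Lemma \ref{lem:toral}.
For $a$ and $a'$ take distinct non-separating meridians of $V''$, with $a$ not a meridian of $W''$.

(b) Take disjoint meridians $x$ of $V'$ and $b$ of $W'$.
If $b$ separates, replace it by a non-separating meridian of $W'$ on the side away from $x$.
As $\Sigma'$ has no reducing curve, $b$ is not toral in $V'$, hence not in $V$.
Let $a$ be a non-separating meridian of $V''$, and let $a'$ be a band sum of $a$ and $x$ along an arc missing $b$.
Both $\bar a$ and $\bar a'$ are homologically non-trivial in $S$, and so non-separating.
If they were equal, $\bar x$ would bound a one-holed torus containing $\bar a$.
But $x\notin\Sat_b$ in $\Sigma'$, so if $\bar x$ separates $S$, the side containing $\bar a$ has genus at least $2$.
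Finally, $a$ and $a'$ are not both meridians of $W$, since $x$ is not.
So $(*)$ holds, after exchanging $a$ and $a'$ if necessary.
\end{proof}

We turn to the splittings not covered by this theorem.
First let $\Sigma=\Sigma_1\#kT$, where $k\geq1$ and $(V_1,W_1;\Sigma_1)$ has distance at least $2$.
The reducing curves of the $k$ copies of $T$ determine a compression body $B$ with $\partial_+B=\Sigma$ and $\partial_-B=\Sigma_1$.
The handlebodies $V$ and $W$ are obtained by attaching $V_1$ and $W_1$ to copies of $B$.
If $\Sigma_1$ is a sphere we cap it off, so that $B=V$.
The next lemma extends the uniqueness of the reducing disk, proved for $k=1$ in \cite[Proposition 2.6]{CKS}.

\begin{lemma}
\label{lem:reducing}
The reducing curves of $\Sigma$ are exactly the meridians of $B$.
\end{lemma}

\begin{proof}
Meridians of $B$ are reducing curves.
Conversely, let $e$ be a reducing curve; we may assume that $\Sigma_1$ has positive genus.
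Among the systems $\mathbf c$ of $k$ disjoint meridians of $B$ with connected complement, choose one minimizing $|e\cap\mathbf c|$.
Its disks cut $V$ and $W$ into copies of $V_1$ and $W_1$, and $\Sigma\setminus\mathbf c$ is $\Sigma_1$ with $2k$ scars removed.

Suppose that $e$ meets $\mathbf c$.
Outermost subdisks of the disks bounded by $e$ give arcs $\omega_V$ and $\omega_W$ of $e\setminus\mathbf c$.
Each has both ends on one scar, and they close up across the scars to loops bounding disks in $V_1$ and $W_1$ respectively.
These loops can be made to meet at most once.
If one of them is inessential in $\Sigma_1$, let $F$ be a regular neighborhood of that arc and its scar.
If both are essential, then $d(\Sigma_1)\geq2$ forces them to cross once, and $\Sigma_1$ to be the genus-$1$ splitting of $S^3$.
In that case let $F$ be a regular neighborhood of both arcs and their common scar.

Let $c$ be the component of $\mathbf c$ with a scar in $F$.
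In both cases some component of $\partial F$ bounds a disk in $\Sigma_1$ and separates the two scars of $c$.
It is a meridian of $B$ that can replace $c$ in $\mathbf c$, and it meets $e$ at most $|e\cap c|-2$ times.
This contradicts minimality.

So $e$ misses $\mathbf c$ and bounds disks in $V_1$ and $W_1$.
It is therefore inessential in $\Sigma_1$, and is a meridian of $B$.
\end{proof}

\begin{theorem}
\label{thm:positive}
If $d(\Sigma_1)\geq2$ and $k\geq1$, there is an exact sequence
\[
1\longrightarrow K\longrightarrow\G(\Sigma_1\#kT)\longrightarrow\G(\Sigma_1)\longrightarrow1
\]
in which $K$ is of type $F_\infty$ and depends only on $k$ and the genus of $\Sigma_1$.
Hence, for $1\leq n\leq\infty$, the group $\G(\Sigma_1\#kT)$ is of type $F_n$ if and only if $\G(\Sigma_1)$ is.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:reducing}, every element of $\G$ extends over $B$.
A homeomorphism of $B$ gives an element of $\G$ exactly when its restriction to $\Sigma_1$ lies in $\G(\Sigma_1)$, and every mapping class of $\Sigma_1$ extends over $B$.
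This gives the sequence, where $K=K(B)$ is the group of mapping classes of $\partial_+B$ that extend over $B$ and induce the trivial class on $\partial_-B$.

We use two standard facts \cite[Sections 7.2 and 7.3]{Geo08}.
If a normal subgroup is of type $F_\infty$, then the group is of type $F_n$ if and only if the quotient is.
A group acting on a contractible complex with finitely many orbits of simplices, and with stabilizers of type $F_\infty$, is of type $F_\infty$.

We show that $K(B)$ is of type $F_\infty$ whenever $\partial_-B$ is connected or empty, by induction on the genus of $\partial_+B$.
This is clear for a product, a ball and a solid torus.
Otherwise let $K(B)$ act on the contractible complex of meridians of $B$.
A simplex cuts $B$ into pieces $B_j$ of smaller genus, which are handlebodies apart from the one containing $\partial_-B$.
Two simplices with the same pieces and the same gluing pattern are related by a homeomorphism fixing $\partial_-B$.
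So there are finitely many orbits.

The subgroup preserving each curve of a simplex, and each of its sides, has finite index in the stabilizer and maps onto $\prod_jK(B_j)$.
Modulo the finitely generated abelian group of twists about these curves, the kernel is the product of the kernels of the maps forgetting the scars on the surfaces $\partial_+B_j$.
By the Birman exact sequence \cite{FM12}, these are iterated extensions of surface groups and finitely generated free groups.
Thus the stabilizers are of type $F_\infty$, and so is $K(B)$.
\end{proof}

The two remaining families require the stabilizer of a toral meridian.

\begin{lemma}
\label{lem:stabilizer}
Let $\Sigma=\Sigma'\#\Sigma''$, where $\Sigma'$ has genus at least $2$ and $\Sigma''$ has genus $1$.
Let $b$ be the meridian of $W$ in $\Sigma''$.
Compression along $b$ defines a surjection $\G_b\to\G(\Sigma')$ with finitely generated kernel.
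Moreover, $\G_b$ acts transitively on the satellites of $b$ that are reducing curves.
\end{lemma}

\begin{proof}
The stabilizer of $b$ in the mapping class group of $\Sigma$ maps onto the mapping class group of $(\Sigma',\{p,p'\})$, with kernel $\langle\tau_b\rangle$.
An element extends over $W$ exactly when its image extends over $W'$.
If $\Sigma''=T$, the same holds for $V$.
The kernel in the lemma is then an extension of the $2$-strand braid group of $\Sigma'$ by $\langle\tau_b\rangle$, and both assertions follow.

Otherwise, let $\beta\subset V'$ be a small unknotted arc from $p$ to $p'$.
Then $V$ is the union of $V'\setminus\Nbd(\beta)$ and a solid torus, along the annulus around $\beta$, which is $\pi_1$-injective in both.
So the meridians of $V$ missing $b$ are the curves that bound disks in $V'\setminus\beta$.
Any system of such disks that cuts $V'$ into a ball leaves $\beta$ unknotted in that ball, because the exterior of $\beta$ is a handlebody.
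Hence the image of every element of $\G_b$ extends over $(V',\beta)$.
Conversely, a homeomorphism of $(V',\beta)$ extends from the exterior of $\beta$ over the solid torus, by the identity or by the standard involution.

Thus $\G_b\to\G(\Sigma')$ is defined and onto.
Modulo a cyclic group, its kernel consists of the mapping classes of $(V',\beta)$ that are trivial on $V'$.
This is a quotient of the fundamental group of the space of unknotted arcs in $V'$, which is finitely generated by Scharlemann \cite{Sch13}.
A reducing satellite of $b$ bounds a disk cutting off a ball of $V'$ in which $\beta$ is unknotted.
Any two such balls are related by one of these mapping classes.
\end{proof}

\begin{proposition}
\label{prop:lens}
Let $\Sigma$ be the sum of a splitting $\Sigma_1$, of genus and distance at least $2$, with a genus-$1$ splitting of a lens space.
Then $\G(\Sigma)$ is finitely generated if and only if $\G(\Sigma_1)$ is.
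\end{proposition}

\begin{proof}
By \cite{Wal68}, $\Sigma_1$ is not a splitting of $S^3$, so $M$ is reducible.
Let $s_0$ be the curve along which the sum is taken, and let $a_0,b_0$ be the meridians of $V,W$ in the one-holed torus it bounds.
Let $\Y$ be the graph with an edge $f(s_0)$ joining $f(a_0)$ to $f(b_0)$ for each $f\in\G$.
We denote its two kinds of vertices by $a$ and $b$.
An edge is determined by its ends, and the edges at $b$ are all the reducing satellites of $b$, by Lemma \ref{lem:stabilizer}.
We show that $\Y$ is a tree, using the following fact and its mirror image.
\begin{itemize}
\item[($\dagger$)] If $x\notin\Sat_b$ is a meridian of $V$ disjoint from $b$, then every meridian of $W$ disjoint from $x$ lies in $\Sat_b$.
\end{itemize}
Otherwise, by the connectivity of these meridians and (S), some $y\notin\Sat_b$ among them would be disjoint from $b$.
Then $\bar x$ and $\bar y$ would be disjoint meridians of $V_1$ and $W_1$.

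For a vertex $(x,y)$ of $\X$, put $\varphi(x,y)=b$ if $x\neq y$, $y\in\Sat_b$ and $x$ is disjoint from $b$.
Define $\varphi(x,y)=a$ symmetrically, and let $\varphi(s,s)$ be the midpoint of the edge $s$.
These rules do not conflict.
For if the first two both applied, $a$ would be disjoint from $b$, and ($\dagger$) would fail for $x=a$, which misses all the meridians in a copy of $\Sigma_1$.

Suppose that $\varphi$ is defined at one vertex $(x,y)$ of a cell $A\times B$, say with $y\in\Sat_b$ and $x$ disjoint from $b$.
If $A\cup B$ contains no reducing satellite of $b$, then ($\dagger$) and (S) show that $\varphi=b$ at every vertex of the cell.
Suppose that it contains one, say the edge $s$ from $a$ to $b$.
Each curve of $A\cup B$ other than $a,b,s$ is essential in the summand $\Sigma_1$ cut off by $s$, so such curves do not occur in both $A$ and $B$.
Also $a$ meets $b$.
It follows that $\varphi$ is defined at every vertex of the cell, with values in the closed edge $s$.

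Since $\X$ is connected, $\varphi$ is defined at all vertices, and it extends over the cells to a map $\X\to\Y$.
Each edge $s$ is the image of the path $(a,s),(s,s),(s,b)$.
Two vertices $(s,b)$ and $(s',b)$ are joined by a path through vertices $(x,b)$, on which $\varphi$ is constant, and similarly for $a$.
So $\varphi$ is onto and induces a surjection on $H_1$.
By Corollary \ref{cor:acyclic}, $\Y$ is a tree.

Therefore $\G=\G_{a_0}*_{\G_{s_0}}\G_{b_0}$.
By Lemma \ref{lem:stabilizer}, both factors map onto $\G(\Sigma_1)$ with finitely generated kernels, which gives one implication.
The two maps agree on $\G_{s_0}$, so $\G$ maps onto $\G(\Sigma_1)$, which gives the other.
\end{proof}

For a sum of two lens spaces, the next statement is due to Chen and Zou \cite{CZ24}.

\begin{proposition}
\label{prop:three}
If $M$ is reducible and $\Sigma$ is a sum of three genus-$1$ splittings, then $\G(\Sigma)$ is finitely generated.
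\end{proposition}

\begin{proof}
Join a non-separating meridian $a$ of $V$ to a non-separating meridian $b$ of $W$ when they are disjoint or lie in a common one-holed torus.
Let $\Y$ be the bipartite graph formed by these edges.
In genus $3$, each separating meridian is a satellite of a unique non-separating meridian of the same handlebody.
Replacing the former by the latter maps the vertices of $\X$ onto the edges of $\Y$, and takes adjacent vertices to edges with a common end.
So $\Y$ is connected.

Call a vertex of $\Y$ toral if it is toral in the opposite handlebody.
A non-toral vertex $b$ is disjoint from its neighbors.
If it had two, it would have two disjoint ones.
These would cut $V$ into one or two solid tori, contrary to Lemma \ref{lem:toral}.
So the non-toral vertices are leaves, and the toral ones span a connected graph $\Y_0$.

Every genus-$2$ summand of $\Sigma$ is a sum of two genus-$1$ splittings, by \cite{Hak68,Wal68,BO83}.
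Its Goeritz group is finitely presented \cite{CK19}.
By Lemma \ref{lem:stabilizer}, the vertex stabilizers of $\Y_0$ are finitely generated.
It therefore suffices to show that $\Y_0$ has finitely many orbits of edges $ab$.

If $a$ and $b$ lie in a common one-holed torus, they are the meridians of one summand in a decomposition into three genus-$1$ splittings.
Suppose that they are distinct and disjoint.
If $a\cup b$ does not separate $\Sigma$, then by Lemma \ref{lem:toral} the curve $b$ is toral in $V$ cut along $a$.
So it has a reducing satellite missing $a$, and $a$ is toral in the complementary genus-$2$ summand.
Then $a$ and $b$ are meridians of two summands in a decomposition into three genus-$1$ splittings.
If $a\cup b$ separates, then $b$ is toral and null-homologous in $V$, so it is a reducing curve.
The same holds for $a$, and the two reducing spheres cut $\Sigma$ into two genus-$1$ splittings.

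In each case the orbit of the edge is determined by the genus-$1$ pieces and the way they are joined.
The pieces are splittings of $S^3$ or of prime summands of $M$, so there are finitely many possibilities.
\end{proof}

We can now prove the main result.

\begin{theorem}
\label{thm:main}
Let $\Sigma$ be a Heegaard splitting of genus at least $3$ of a reducible closed oriented $3$-manifold.
Then $\G(\Sigma)$ is finitely generated if and only if one of the following holds.
\begin{enumerate}
\item $\Sigma=\Sigma_1\#kT$, where $k\geq1$, $d(\Sigma_1)\geq2$ and $\G(\Sigma_1)$ is finitely generated.
\item $\Sigma$ is the sum of such a $\Sigma_1$ with a genus-$1$ splitting of a lens space.
\item $\Sigma$ is a sum of three genus-$1$ splittings.
\end{enumerate}
\end{theorem}

\begin{proof}
The conditions are sufficient by Theorem \ref{thm:positive} and Propositions \ref{prop:lens} and \ref{prop:three}.
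Conversely, suppose that $\G(\Sigma)$ is finitely generated.
By Haken's lemma \cite{Hak68}, $\Sigma$ is a sum of at least two splittings of positive genus, each of genus $1$ or of positive distance.
By Theorem \ref{thm:negative}(b), every summand other than $T$ has distance at least $2$.
If there is at most one such summand, (1) holds by Theorem \ref{thm:positive}.

Otherwise let $\Sigma_1$ be one of largest genus, and let $\Sigma_2$ be another.
By Theorem \ref{thm:negative}(a), the remaining summands cannot be distributed between $\Sigma_1$ and $\Sigma_2$ so as to give two splittings of genus at least $2$.
If $\Sigma_1$ has genus $1$, this forces (3).
If it has larger genus, then $\Sigma_2$ has genus $1$ and there is no further summand.
The manifold split by $\Sigma_1$ is irreducible by Haken's lemma, so $\Sigma_2$ splits a lens space.
Now (2) holds by Proposition \ref{prop:lens}.
\end{proof}

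For sums with $S^2\times S^1$ we obtain the higher finiteness properties as well.

\begin{corollary}
\label{cor:Fn}
Let $\Sigma_1$ be a splitting of a manifold with no $S^2\times S^1$ summand, let $k\geq1$, and let $1\leq n\leq\infty$.
If $k=1$ and $\Sigma_1$ is reducible of genus $2$, then $\G(\Sigma_1\#kT)$ is finitely generated.
In every other case, $\G(\Sigma_1\#kT)$ is of type $F_n$ if and only if $d(\Sigma_1)\geq2$ and $\G(\Sigma_1)$ is of type $F_n$.
\end{corollary}

\begin{proof}
The first assertion follows from Proposition \ref{prop:three}.
The cases $d(\Sigma_1)\geq2$ and $d(\Sigma_1)=1$ follow from Theorems \ref{thm:positive} and \ref{thm:negative}(b).
If $d(\Sigma_1)=0$, write $\Sigma_1$ as a sum of two splittings of positive genus.
Outside the exceptional case, the $k$ copies of $T$ can be distributed so that both have genus at least $2$, and Theorem \ref{thm:negative}(a) applies.
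\end{proof}

A splitting of genus at least $2$ and distance at least $3$ is a splitting of a hyperbolic manifold, by \cite{Hem01} and geometrization.
With the theorems of Iguchi \cite{Igu20} and Johnson \cite{Joh10} stated in the Introduction, Corollary \ref{cor:Fn} gives the following.

\begin{corollary}
\label{cor:hyp}
Let $k\geq1$.
If $\Sigma_1$ is a splitting of a closed hyperbolic $3$-manifold, then $\G(\Sigma_1\#kT)$ is finitely generated if and only if $d(\Sigma_1)\geq2$.
For an arbitrary $\Sigma_1$, this group is finitely generated if $d(\Sigma_1)\geq3$, is of type $F_\infty$ if $d(\Sigma_1)\geq4$, and is never finitely generated if $d(\Sigma_1)=1$.
\end{corollary}

One instance of the last statement can be checked independently, by a degree argument like that of \cite{McC85}.
Let $\Sigma_1$ be the genus-$3$ splitting of the $3$-torus, whose Goeritz group is finitely generated \cite{Joh11}.
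Its two handlebodies determine the same Lagrangian subgroup of $H_1(\Sigma_1)$.
Let $\Sigma=\Sigma_1\#T$, let $c$ be the reducing curve of $T$, and pass to the infinite cyclic cover $\widetilde M$ dual to the non-separating sphere.
A subgroup of index at most $2$ in $\G(\Sigma)$ lifts to maps that commute with the deck transformation $t$ and preserve each $3$-torus summand of $H_1(\widetilde M)$.
These act on
\[
H_1(\widetilde\Sigma)/\langle c\rangle=H_1(\Sigma_1)\otimes\Integer[t^{\pm1}]
\]
by block triangular matrices.
The diagonal blocks are the action on $H_1(\widetilde M)$ and its dual, so they are constant in $t$.
The degrees of the entries are therefore bounded on every finitely generated subgroup.
On the other hand, take an eyeglass twist on disjoint non-separating meridians of $\Sigma_1$ whose arc runs $n$ times over the handle of $T$.
Its matrix has an entry of degree $n$.

\end{document}
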